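\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Twisted states in random geometric graphs]{Twisted states of the Kuramoto model in random geometric graphs in a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kuramoto model in the random geometric graph with $n$ nodes and radius $\ep_n\to0$ in the flat torus of any dimension $d$. For each $q\in\Z^d$, we prove that an asymptotically stable equilibrium with winding vector $q$ exists with high probability if and only if the graph is connected with high probability. Existence was previously known for $d=1$ and $\log n/n\ll\ep_n\ll n^{-1/2}$. When $n\ep_n^d/\log n\to\infty$ we also find how large the winding can be. There is an explicit constant $\alpha_d$ such that stable twisted states exist simultaneously for all $|q|\le(\alpha_d-o(1))/\ep_n$, and $\alpha_d$ cannot be replaced by a larger number. Both proofs minimize a convex modification of the energy and show that the modification is inactive at the minimizer.
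\end{abstract}

\maketitle

\section{Introduction}

A network of identical Kuramoto oscillators moves downhill on a non-convex energy, so the patterns that it can sustain are the local minima of that energy. In the Erd\H{o}s--R\'enyi graph process, synchrony is the only one as soon as the graph is connected \cite{JMS}. We show that for random geometric graphs in a torus, connectivity is instead the threshold for stable patterns of every winding.

Let $V=\{x_1,\dots,x_n\}$ be independent uniform points in $\T^d=(\R/2\pi\Z)^d$, $d\ge1$, and let $0<\ep=\ep_n\le1$. In the \emph{random geometric graph} $G_n$, two distinct nodes are neighbors, written $i\sim j$, when $\dist(x_i,x_j)<\ep$. The homogeneous Kuramoto model in $G_n$ is
\begin{equation}\label{eq:km}
\frac{d}{dt}u_i=\sum_{j\sim i}\sin(u_j-u_i),\qquad u_i\in\R/2\pi\Z,\quad i=1,\dots,n.
\end{equation}
It is the gradient flow of
\[
E_n(u)=\frac12\sum_{i=1}^n\sum_{j\sim i}\bigl(1-\cos(u_j-u_i)\bigr).
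\]
We omit the usual scaling factor, which only changes the speed of the flow. Adding a constant to all the phases preserves $E_n$, and stability and uniqueness are always understood modulo these rotations. An equilibrium is \emph{linearly stable} if the Hessian of $E_n$ is positive definite on $(1,\dots,1)^\perp$. It is then a strict local minimum and is asymptotically stable.

Twisted states $u(x)=q\cdot x$ are exact equilibria in translation invariant networks. Their stability was studied in rings by Wiley, Strogatz and Girvan \cite{WSG}, in the continuum in \cite{MW} and in lattices in \cite{GMS}. In $G_n$ they are not equilibria, and the problem is to find a stable equilibrium with the same winding. De Vita, Fern\'andez Bonder and Groisman \cite{DBG} proved that one exists with high probability (w.h.p.) for each fixed $q$ when
\begin{equation}\label{eq:old}
d=1,\qquad n\ep_n^2\to0,\qquad n\ep_n/\log n\to\infty .
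\end{equation}
They note that their argument allows $|q|<1/(2\sqrt n\,\ep_n)$, and explain why it fails for $d\ge2$. Cirelli, Groisman, Huang and Vivas \cite{CGHV} proved in every dimension that the rescaled dynamics converges to the heat equation in bounded time intervals, provided that $n\ep_n^{d+2}/\log n\to\infty$. They conjectured that stable equilibria close to the twisted states exist w.h.p. For dense graphs converging to a fixed graphon, persistence of twisted states is treated in \cite{BHW}. That setting excludes $\ep_n\to0$. For random geometric graphs in spheres, which have no winding in dimension two or more, see the synchronization results in \cite{ABI,DGH,FZ}.

The \emph{index} of a state is the vector in $\Z^d$ that counts its turns along each coordinate direction. It is defined in Section \ref{sec:geometry}, and for $d=1$ it is the index of \cite{DBG}. Our first main result replaces \eqref{eq:old} by a necessary and sufficient condition.

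\begin{theorem}\label{thm:one}
Let $d\ge1$, $q\in\Z^d$ and $\ep_n\to0$. Then
\[
\lim_{n\to\infty}\P\bigl(\eqref{eq:km}\text{ has an asymptotically stable equilibrium with index }q\bigr)=1
\]
if and only if $\P(G_n\text{ is connected})\to1$. In that case the equilibrium can be taken linearly stable and of the form $u_i=q\cdot x_i+v_i$, with $\max_i|v_i|\to0$ in probability.
\end{theorem}

In particular, the conjecture of \cite{CGHV} holds for unweighted graphs, down to the connectivity threshold.

Our second main result lets $q$ grow. We call $u$ \emph{$(q,\delta)$-twisted} if $u_i=q\cdot x_i+v_i$ mod $2\pi$ for some $v\in\R^n$ with $|v_j-v_i|\le\delta$ whenever $i\sim j$. Let $B$ be the unit ball of $\R^d$ and set
\[
\alpha_d=\min\Bigl\{t>0:\int_Bz_1^2\cos(tz_1)\,dz=0\Bigr\}.
\]
For instance, $\alpha_1\approx2.08$, $\alpha_2\approx2.30$ and $\alpha_3\approx2.50$.

\begin{theorem}\label{thm:two}
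Let $d\ge1$ and $n\ge2$.

\textup{(a)} For $0<\alpha<\alpha_d$ there are $K,C,\delta>0$, depending only on $d$ and $\alpha$, such that if $n\ep^d\ge K\log n$, the following holds with probability at least $1-n^{-2}$. For every $q\in\Z^d$ with $\ep|q|\le\alpha$ there is exactly one $(q,\delta)$-twisted equilibrium. It is linearly stable, it has index $q$, and it is $\bigl(q,C\sqrt{\log n/(n\ep^d)}\bigr)$-twisted.

\textup{(b)} For $\alpha_d<\alpha<A$ there are $K,\delta,\ep_0>0$, depending only on $d,\alpha,A$, such that if $\ep\le\ep_0$ and $n\ep^d\ge K\log n$, then with probability at least $1-n^{-2}$ no $(q,\delta)$-twisted state with $\alpha\le\ep|q|\le A$ is a local minimum of $E_n$.
\end{theorem}

In the circle, this enlarges the range of indices in \cite{DBG} by a factor of order $\sqrt n$. The number $\alpha_1$ is the threshold for large windings in the rings of \cite{WSG}, so to first order the disorder costs nothing. Since $\alpha_d>\pi/2$, part (a) includes states in which some edges have negative weight in the Hessian. The usual stability criterion, that all phase differences be smaller than $\pi/2$, does not apply to them.

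Theorem \ref{thm:one} is proved in Section \ref{sec:one} by a level set argument in the style of De Giorgi. Theorem \ref{thm:two} is proved in Section \ref{sec:two}. There we borrow from stochastic homogenization the idea of combining a sensitivity estimate with a concentration inequality. It goes back to Naddaf and Spencer \cite{NS} and Gloria and Otto \cite{GO}, and it was used for monotone equations in \cite{FN} and for linear equations in point clouds in \cite{AV}. In Section \ref{sec:discussion} we bound the index of an arbitrary local minimum in the circle.

\section{Geometry of the phase space and of the point cloud}\label{sec:geometry}

Extend $V$ periodically to $\tilde V\subset\R^d$, and call two points of $\tilde V$ \emph{contiguous} if their closed Voronoi regions meet. A state $u$ has \emph{index} $q\in\Z^d$ if there is $U\colon\tilde V\to\R$, equal to $u$ mod $2\pi$, such that $|U(x)-U(x')|<\pi$ for contiguous points and
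\[
U(x+2\pi l)=U(x)+2\pi\,q\cdot l,\qquad l\in\Z^d .
\]
Contiguity defines a connected graph, so $U$ is unique up to a constant and $q$ is unique. For $d=1$, contiguous means consecutive. If every point of $\T^d$ is within distance $\rho$ of $V$, contiguous points are at distance at most $2\rho$. Hence $u_i=q\cdot x_i+v_i$ has index $q$ whenever
\begin{equation}\label{eq:index}
2\rho|q|+\max\{|v_j-v_i|:\dist(x_i,x_j)\le2\rho\}<\pi .
\end{equation}

From now on we measure lengths in units of $\ep$. Put
\[
L=2\pi/\ep,\qquad \Lambda=(\R/L\Z)^d,\qquad y_i=x_i/\ep,\qquad k=n/L^d,\qquad p=\ep q .
\]
For $i\sim j$, let $y_{ij}\in B$ be the displacement from $y_i$ to $y_j$. The symbol $\sum_{(i,j)}$ denotes a sum over ordered pairs of neighbors. For $w\in\R^n$ we write
\[
D_{ij}w=w_j-w_i,\qquad \|Dw\|_\infty=\max_{i\sim j}|D_{ij}w|,\qquad \cD(w)=\frac1{k^2}\sum_{(i,j)}(D_{ij}w)^2 .
\]
The state $u_i=q\cdot x_i+v_i$ is an equilibrium if and only if
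\begin{equation}\label{eq:equil}
\sum_{j\sim i}\sin(p\cdot y_{ij}+D_{ij}v)=0\qquad\text{for all }i,
\end{equation}
and the Hessian at $u$ is the form $w\mapsto\frac12\sum_{(i,j)}\cos(p\cdot y_{ij}+D_{ij}v)(D_{ij}w)^2$. We will often sum by parts: if $a_{ji}=-a_{ij}$, then $\sum_{(i,j)}a_{ij}D_{ij}w=-2\sum_iw_i\sum_{j\sim i}a_{ij}$.

Given $0<h_0\le1/(10\sqrt d)$, divide $\Lambda$ into $\lceil L/h_0\rceil^d$ half-open cubes of side $h\in[h_0/2,h_0]$, called \emph{cells}. Two cells are \emph{adjacent} if they share a face, and then their nodes form a clique. Let $N_Q$ be the number of nodes in the cell $Q$ and $\bar w_Q$ the average of $w$ over them. We call $Q$ \emph{good} if $|N_Q-kh^d|\le kh^{d+1}$, and \emph{bad} otherwise. By Chernoff's bound,
\begin{equation}\label{eq:chernoff}
\P(Q\text{ is bad})\le2\exp(-kh^{d+2}/3).
\end{equation}

The positive constants $c,C$ may change from line to line. They may depend on $d$, on $h_0$ and on the fixed parameters of the statement being proved. We write $C_0$ for a constant that does not depend on $h_0$. If $Q,Q'$ are adjacent good cells and $s\in\{1,2\}$, Jensen's inequality gives
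\begin{equation}\label{eq:jensen}
|\bar w_{Q'}-\bar w_Q|^s+\frac1k\sum_{i\in Q}|w_i-\bar w_Q|^s\le\frac C{k^2}\sum_{i\in Q}\sum_{j\in Q\cup Q'}|w_j-w_i|^s .
\end{equation}

The cells form a discrete torus, about which we use two standard facts. The first is the Poincar\'e inequality
\[
\sum_Q(W_Q-\langle W\rangle)^2\le CL^2\sum_{Q,Q'\text{ adjacent}}(W_{Q'}-W_Q)^2,
\]
where $\langle W\rangle$ is the average of $W$. The second is that a nonempty set $T$ containing at most $8/9$ of the cells has at least $c|T|^{1-1/d}$ boundary faces \cite{BL}.

\section{Proof of the first main theorem}\label{sec:one}

In this section $q\neq0$ is fixed and $\ep_n\to0$, so that $L\to\infty$ and $|p|=2\pi|q|/L\to0$. Let $[s]_a$ be the point of $[-a,a]$ closest to $s$, and set
\[
\sigma(t)=\int_0^t\cos\bigl([s]_{\pi/3}\bigr)\,ds .
\]
This function is odd, equals $\sin t$ for $|t|\le\pi/3$, and satisfies $1/2\le\sigma'\le1$. If $G_n$ is connected, the system
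\begin{equation}\label{eq:convex}
\sum_{j\sim i}\sigma(p\cdot y_{ij}+D_{ij}v)=0\qquad\text{for all }i
\end{equation}
has a unique solution $v$ with $\sum_iv_i=0$. Indeed, it is the critical point equation of a function that is strongly convex modulo constants.

\begin{proposition}\label{prop:osc}
If $G_n$ is connected w.h.p., then $\max v-\min v\to0$ in probability.
\end{proposition}

We first recall what the hypothesis means. For $d\ge2$ it is equivalent to $|B|k-\log n\to\infty$ \cite{Penrose}. For $d=1$, if $k-\log n\to s\in\R$, the number of spacings of length at least $\ep$ converges to a Poisson variable with mean $e^{-s}$ (see \cite{Holst}), and two such spacings disconnect the graph. By monotonicity in $\ep$, the hypothesis forces $k-\log n\to\infty$, and then w.h.p.\ all consecutive nodes are neighbors. Passing to subsequences, we may therefore assume that we are in one of three cases:
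\begin{itemize}
\item[(A)] $k/\log n\to\infty$;
\item[(B)] $d\ge2$ and $k/\log n$ has a finite positive limit;
\item[(C)] $d=1$ and $k/\log n$ has a finite positive limit.
\end{itemize}
Constants may depend on this limit. In the last two cases there may be bad cells, and the next lemma lets us go around them.

\begin{lemma}\label{lem:clean}
Fix $h_0$. W.h.p.\ there are a family of good cells, called \emph{clean}, and a map $Q\mapsto Q^*$ from cells to nonempty cells that fixes the clean ones, with the following properties. For $w\in\R^n$, write $w^*_Q=\bar w_{Q^*}$.
\begin{itemize}
\item[(i)] Each cell has at most $Ck$ nodes, and only $o(L^d/k^4)$ cells are not clean. In case \textup{(A)} all cells are clean. In case \textup{(C)}, $Q^*=Q$ for every nonempty $Q$.
\item[(ii)] If $\dist(Q,Q')\le1$, then $|w^*_{Q'}-w^*_Q|\le C\sum|D_{ij}w|$, where the sum runs over the edges within distance $C$ of $Q$.
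\item[(iii)] In cases \textup{(A)} and \textup{(B)}, each node is joined to a node in a clean cell by a path with at most $C$ edges, and
\[
\sum_{Q,Q'\text{ adjacent}}|w^*_{Q'}-w^*_Q|^s\le\frac C{k^2}\sum_{(i,j)}|D_{ij}w|^s,\qquad s=1,2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In case (A), all cells are good w.h.p.\ by \eqref{eq:chernoff}, and the claims follow from \eqref{eq:jensen}. In the other cases, Chernoff's bound gives $\max_QN_Q\le Ck$ w.h.p. Each cell is bad with probability at most $n^{-\gamma}$ for some $\gamma>0$, so w.h.p.\ there are at most $L^dn^{-\gamma/2}$ bad cells.

In case (C), declare every good cell clean, and let $Q^*$ be the first nonempty cell at or after $Q$. Then (ii) holds because consecutive nodes are neighbors.

Consider case (B). For a Poisson process of intensity $k$ in $\Lambda$, the cell counts are independent, \eqref{eq:chernoff} holds, and there are exactly $n$ points with probability at least $1/(e\sqrt n)$. Let $M=\lceil2/\gamma\rceil$. It follows that, in our model, the probability that some cube with $\lceil\log n\rceil$ cells per side contains $M$ bad cells is at most
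\[
Cn^{3/2}(\log n)^{dM}n^{-\gamma M}\to0 .
\]
Assume that there is no such cube and that $G_n$ is connected.

Call $Q$ clean if all the cells $Q+lhe_1$, $|l|\le3M$, are good. This gives (i). At least one of the cells $Q+lhe_2$, $0\le l<M$, is clean, and we let $Q^*$ be the first one. Let $Q,Q'$ be adjacent, and consider the cube with $4M+1$ cells per side centered at $Q$. It contains $Q^*$ and $(Q')^*$, and one of its layers orthogonal to $e_1$ has no bad cells. Move from $Q^*$ to that layer parallel to $e_1$, then inside the layer, and then parallel to $e_1$ to $(Q')^*$. This gives a chain of adjacent good cells inside the cube. Applying \eqref{eq:jensen} along these chains proves (ii) and the inequality in (iii).

Finally, for large $n$, a ball of any fixed radius meets at most $M'=(6M+1)M$ cells that are not clean. A shortest path from a node to the clean cells has at most two nodes in each cell, since cells are cliques. If it had more than $2M'$ edges, its first $2M'+1$ nodes would occupy more than $M'$ cells that are not clean, which is impossible.
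\end{proof}

\begin{lemma}\label{lem:energy}
The solution of \eqref{eq:convex} satisfies $L^{2-d}\,\cD(v)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $R(w)=k^{-2}\sum_{(i,j)}\sin(p\cdot y_{ij})D_{ij}w$. Multiply \eqref{eq:convex} by $v_i$, sum by parts and use $\sigma'\ge1/2$. For $|p|\le\pi/3$ this gives $\cD(v)\le2|R(v)|$. So it suffices to show that, for each $h_0$, w.h.p.
\begin{equation}\label{eq:residual}
|R(w)|\le\bigl(C_0\sqrt h+o(1)\bigr)|p|L^{d/2}\cD(w)^{1/2}\qquad\text{for all }w .
\end{equation}
Let $\cP$ be the set of ordered pairs of cells $(Q,Q')$ whose centers differ by a vector $z_{QQ'}$ of length less than $1-\sqrt d\,h$. Distinct nodes in such a pair are neighbors. Grouping the pairs with the same $z_{QQ'}$, we see that
\begin{equation}\label{eq:null}
\sum_{(Q,Q')\in\cP}h^{2d}\sin(p\cdot z_{QQ'})(w^*_{Q'}-w^*_Q)=0 .
\end{equation}
We subtract \eqref{eq:null} from $R(w)$ and estimate three kinds of terms. Each time we use that the sum of $|D_{ij}w|$ over $N$ edges is at most $k\sqrt N\,\cD(w)^{1/2}$.

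First, a pair of clean cells contributes to \eqref{eq:null} the amount
\[
\sum_{i\in Q}\sum_{j\in Q'}\frac{h^{2d}}{N_QN_{Q'}}\sin(p\cdot z_{QQ'})(w_j-w_i).
\]
These coefficients differ from those of $R$ by at most $C_0h|p|k^{-2}$, and at most $C_0k^2L^d$ edges are involved.

Second, each remaining edge either touches a cell that is not clean, or joins clean cells whose centers are at distance between $1-\sqrt d\,h$ and $1+\sqrt d\,h$. There are at most $(C_0h+o(1))k^2L^d$ such edges, and their coefficients in $R$ are at most $|p|k^{-2}$.

Third, by Lemma \ref{lem:clean}(i) and (ii), the remaining pairs in $\cP$ contribute at most $C|p|\sum|D_{ij}w|$, where the sum runs over $o(L^d/k^2)$ edges. The three bounds add up to \eqref{eq:residual}.
\end{proof}

For the rest of the section take $h_0=1/(10\sqrt d)$. For a set of nodes $S$, let $\partial S$ be the set of edges $(i,j)$ with $i\in S$ and $j\notin S$.

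\begin{lemma}\label{lem:iso}
Let $n_0=kh^d/4$ in case \textup{(A)} and $n_0=k^{2d+1}$ in case \textup{(B)}. W.h.p., every $S$ with $n_0\le|S|\le n/2$ satisfies $|\partial S|\ge ck^2(|S|/k)^{1-1/d}$.
\end{lemma}

\begin{proof}
Let $w$ be the indicator of $S$, and put $a=|S|/k$, $b=|\partial S|$ and $T=\{Q:w^*_Q>7/8\}$. We have $\langle w^*\rangle\le\frac1{2(1-h)}+o(1)\le\frac23$. So for $3/4<t<7/8$, the set $\{w^*>t\}$ contains $T$ and has at most $8/9$ of the cells. Integrating the isoperimetric inequality for cells over these $t$ and using Lemma \ref{lem:clean}(iii) with $s=1$, we get
\begin{equation}\label{eq:T}
b\ge ck^2|T|^{1-1/d}\qquad\text{if }T\ne\emptyset .
\end{equation}

In case (A), by \eqref{eq:jensen} with $s=1$, at most $Cb/k$ nodes of $S$ lie outside the cells of $T$. Thus $a\le C|T|+Cb/k^2$.

In case (B), at most $Ckb$ nodes lie within a given constant distance of $\partial S$. If this distance is large enough, Lemma \ref{lem:clean}(iii) joins every other node of $S$ to a nearby clean cell all of whose nodes are in $S$. That cell belongs to $T$, and each cell is reached from at most $Ck$ nodes. Thus $a\le C|T|+Cb$.

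If the term $C|T|$ is at least $a/2$, we conclude by \eqref{eq:T}. Otherwise, $b\ge ck^2a$ and $a\ge h^d/4$ in case (A), while $b\ge ca$ and $a^{1/d}\ge k^2$ in case (B). Either way $b\ge ck^2a^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
In case (C),
\[
\max v-\min v\le2\|Dv\|_\infty+\sum_{Q,Q'\text{ adjacent}}|v^*_{Q'}-v^*_Q|\le CL^{1/2}\cD(v)^{1/2}.
\]
Here we used $\|Dv\|_\infty\le k\,\cD(v)^{1/2}$ and $k\le L^{1/2}$ for the first term, \eqref{eq:jensen} for pairs of clean cells, and Lemma \ref{lem:clean}(i) and (ii) for the other pairs. Lemma \ref{lem:energy} finishes this case.

In cases (A) and (B), fix $\tau>0$. We show that, w.h.p.,
\begin{enumerate}
\item all but $o(n)$ nodes satisfy $|v_i-\langle v^*\rangle|\le\tau$;
\item for some $\beta=\beta(\tau)>0$, at least $\beta n$ nodes satisfy $v_i\ge\max v-\tau$, and at least $\beta n$ satisfy $v_i\le\min v+\tau$.
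\end{enumerate}
Together they give $\max v-\min v\le4\tau$.

By \eqref{eq:jensen}, Lemma \ref{lem:clean}(iii) and the Poincar\'e inequality, the sum of $(v_i-\langle v^*\rangle)^2$ over the nodes in clean cells is at most $CkL^2\cD(v)$. This is $o(n)$ in probability by Lemma \ref{lem:energy}, and only $o(n)$ nodes lie in other cells. This proves (1).

For (2), let $S$ be any set such that $v_i\ge v_j$ for $i\in S$ and $j\notin S$. Summing \eqref{eq:convex} over $S$ gives
\[
0=\sum_{(i,j)\in\partial S}\sigma(v_i-v_j-p\cdot y_{ij})\ge\sum_{(i,j)\in\partial S}\Bigl(\frac{v_i-v_j}2-|p|\Bigr).
\]
So at least half of the edges in $\partial S$ have $v_i-v_j\le4|p|$. Let $S_t=\{i:v_i\ge\max v-4|p|t\}$ for $t=0,1,\dots$. Since degrees are at most $Ck$,
\[
|S_{t+1}|\ge|S_t|+c|\partial S_t|/k .
\]
In case (A), taking for $S$ a single node where $v$ is maximal shows that $|S_1|\ge n_0$. In case (B), connectivity makes $S_t$ grow strictly until it contains every node, so $|S_t|\ge n_0$ for $t=\lceil n_0\rceil=o(L)$. From then on, by Lemma \ref{lem:iso}, the quantity $(|S_t|/k)^{1/d}$ increases by at least $c$ at each step, as long as $|S_t|\le n/2$. For $t=\lfloor\tau/(4|p|)\rfloor=\lfloor\tau L/(8\pi|q|)\rfloor$ we obtain $|S_t|\ge\beta kL^d=\beta n$. Replacing $(v,p)$ by $(-v,-p)$ gives the claim for the minimum.
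\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $G_n$ is disconnected, rotating a single component shows that no equilibrium is isolated modulo global rotations. So none is asymptotically stable.

Suppose that $G_n$ is connected w.h.p. For $q=0$ take $u=0$. For $q\ne0$, Proposition \ref{prop:osc} gives $\max_i|v_i|\to0$ in probability, so w.h.p.\ $|p\cdot y_{ij}+D_{ij}v|\le\pi/3$ on all edges. Then \eqref{eq:convex} coincides with \eqref{eq:equil}, and $u_i=q\cdot x_i+v_i$ is an equilibrium. Its Hessian is the Laplacian of a connected graph with weights at least $1/2$, so it is linearly stable. Its index is $q$ by \eqref{eq:index}, where we can take $\rho\to0$ in probability.
\end{proof}

\section{Proof of the second main theorem}\label{sec:two}

Now $p$ is of order one. In the continuum, the Hessian at the state $p\cdot y$ has Fourier symbol
\[
\lambda_p(\xi)=\int_B\cos(p\cdot z)\bigl(1-\cos(\xi\cdot z)\bigr)dz=|B|\Bigl(f(|p|)-\frac{f(|p-\xi|)+f(|p+\xi|)}2\Bigr),
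\]
where $f(t)=|B|^{-1}\int_B\cos(tz_1)\,dz$. Note that $\lambda_0(\xi)$ is comparable to $\min(|\xi|^2,1)$. The number $\alpha_d$ is the first positive zero of $f''$, so it marks the loss of stability against long waves. We need to know that no other wave becomes unstable earlier.

\begin{proposition}\label{prop:symbol}
\textup{(a)} For $\alpha<\alpha_d$ there is $c_0>0$ such that $f(|p|)\ge1/3$ and $\lambda_p(\xi)\ge c_0\lambda_0(\xi)$ for all $|p|\le\alpha$ and $\xi\in\R^d$.

\textup{(b)} If $|p|>\alpha_d$, then $\lambda_p(\xi)<0$ for some $\xi$.
\end{proposition}

\begin{proof}
We have $f(t)=\Gamma(\frac d2+1)(2/t)^{d/2}J_{d/2}(t)$. Let $g=-f'$, and let $\theta_1<\theta_2<\cdots$ be the positive zeros of the Bessel function $J_{d/2+1}$. Bessel's equation, the product formula and Rayleigh's sums \cite[Chapters III and XV]{Watson} read
\begin{gather*}
f''+\frac{d+1}tf'+f=0,\qquad g(t)=\frac t{d+2}\prod_l\Bigl(1-\frac{t^2}{\theta_l^2}\Bigr),\\
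\sum_l\theta_l^{-2}=\frac1{2(d+4)},\qquad\sum_l\theta_l^{-4}=\frac1{2(d+4)^2(d+6)} .
\end{gather*}
In particular $f$ is strictly decreasing in $[0,\theta_1]$. Put $\eta_l(t)=2t/(\theta_l^2-t^2)$. Then $g'/g=1/t-\sum_l\eta_l$ decreases from $+\infty$ to $-\infty$ in $(0,\theta_1)$. Hence $\alpha_d<\theta_1$, with $g'>0$ in $[0,\alpha_d)$ and $g'<0$ in $(\alpha_d,\theta_1)$. Also $1=\alpha_d\sum_l\eta_l(\alpha_d)>2\alpha_d^2\sum_l\theta_l^{-2}$, that is, $\alpha_d^2<d+4$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:skew}
g(\alpha_d+t)\ge g(\alpha_d-t),\qquad0\le t<\alpha_d .
\end{equation}
Suppose that $d\le12$, so $\alpha_d<4$. The difference of the two sides is
\[
\frac2{|B|}\int_Bz_1^2\cos(\alpha_dz_1)\Bigl(\frac{\sin(tz_1)}{z_1}-\frac{\sin(tz_0)}{z_0}\Bigr)dz,\qquad z_0=\frac\pi{2\alpha_d},
\]
because the subtracted constant contributes zero. Since $\alpha_d<3\pi/2$ and $\sin x/x$ decreases in $[0,4]$, the cosine and the bracket both change sign only at $|z_1|=z_0$. So the integrand is nonnegative.

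Suppose that $d\ge13$. The second Rayleigh sum gives $\theta_1^2\ge5(d+4)>5\alpha_d^2$. With $\kappa=\theta_l^2/\alpha_d^2-1\ge4$ and $s=t^2/\alpha_d^2$, we have
\[
\frac{\eta_l(\alpha_d+t)+\eta_l(\alpha_d-t)}{2\eta_l(\alpha_d)}=\frac{\kappa(\kappa+s)}{(\kappa-s)^2-4s}\le\frac1{1-s},
\]
as the inequality is equivalent to $s(\kappa+1)(\kappa-4+s)\ge0$. Multiplying by $2\eta_l(\alpha_d)$ and summing over $l$ gives $\frac{g'}g(\alpha_d+t)+\frac{g'}g(\alpha_d-t)\ge0$. Integration in $t$ yields \eqref{eq:skew}.

By \eqref{eq:skew}, $\theta_1\ge2\alpha_d$. Let $0<t\le r<\alpha_d$. Then $g(r+t)>g(r-t)$. This is clear if $r+t\le\alpha_d$, and otherwise $g(r+t)\ge g(2\alpha_d-r-t)>g(r-t)$. Integrating, $f(r-t)+f(r+t)<2f(r)$. Since $f$ is strictly decreasing in $[0,\theta_1]$, we obtain for $0\le r<\alpha_d$
\begin{equation}\label{eq:mid}
f(a)+f(b)<2f(r)\quad\text{if }a,b\in[0,\theta_1],\ a+b\ge2r,\ (a,b)\ne(r,r).
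\end{equation}

\emph{Step 2.} We now control $f$ beyond $\theta_1$. Let $\mu=-f(\theta_1)=-g'(\theta_1)>0$. Integrating first in $z_1$ shows that $f(t)$ is an average of values of $\sin x/x$, so $\mu\le1/\pi<1/3$. By Bessel's equation $f^2+(f')^2$ is strictly decreasing, so it is less than $\mu^2$ in $(\theta_1,\infty)$. Thus $|f|\le\mu$ in $[\theta_1,\infty)$, and $\arccos(-f/\mu)$ is $1$-Lipschitz there. This gives the first inequality in
\begin{equation}\label{eq:reflect}
f(\theta_1+s)\le-\mu\cos\bigl(\min(s,\pi)\bigr)\le f(\theta_1-s),\qquad0\le s\le\theta_1 .
\end{equation}
For the second one, $N(s)=f(\theta_1-s)$ satisfies $N''+N\ge0$, $N(0)=-\mu$ and $N'(0)=0$. Variation of constants gives the inequality for $s\le\pi$, and it persists for larger $s$ because $N$ is increasing.

\emph{Step 3.} Let $r=|p|<\alpha_d$. By \eqref{eq:mid}, $2f(r)\ge f(0)+f(2r)\ge1-\mu$, so $f(r)>1/3>\mu$. For $\xi\ne0$, let $a\le b$ be the two numbers $|p\pm\xi|$. They satisfy $a+b\ge2r$, $b-a\le2r$ and $b>r$. We check that $f(a)+f(b)<2f(r)$.
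\begin{itemize}
\item If $b\le\theta_1$, this is \eqref{eq:mid}.
\item If $a>\theta_1$, then $f(a)+f(b)\le2\mu$.
\item If $a\le\theta_1<b$, put $b'=2\theta_1-b\in[0,\theta_1]$. Then $f(b)\le f(b')$ by \eqref{eq:reflect}, and $a+b'\ge2\theta_1-2r>2r$, so \eqref{eq:mid} applies.
\end{itemize}
Hence $\lambda_p(\xi)>0$. Uniformly in $|p|\le\alpha$, we have $\lambda_p(\xi)\to|B|f(r)$ as $|\xi|\to\infty$, and
\[
\lambda_p(\xi)\ge\tfrac12|B|\min\{g'(r),g(r)/r\}\,|\xi|^2-C|\xi|^4 .
\]
Part (a) follows by compactness.

For (b), if $\alpha_d<|p|<\theta_1$, then $f''(|p|)>0$ and we take for $\xi$ a small multiple of $p$. If $|p|\ge\theta_1$, then $\lambda_p(p)\le|B|(3\mu-1)/2<0$.
\end{proof}

We now transfer this information to the graph. Call the cloud $\omega=(y_1,\dots,y_n)$ \emph{regular} if all cells are good. Its graph is then connected. Divide each cell $Q$ into $N_Q$ pieces of equal volume, one for each of its nodes, and let $\tilde w\colon\Lambda\to\R$ equal $w_i$ in the piece of node $i$. Comparisons of this kind are standard in the study of point clouds \cite{GTS}. Set
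\begin{align*}
\cH_p(w)&=\frac1{k^2}\sum_{(i,j)}\cos(p\cdot y_{ij})(D_{ij}w)^2,\\
\tilde\cH_p(\phi)&=\int_\Lambda\int_B\cos(p\cdot z)\bigl(\phi(y+z)-\phi(y)\bigr)^2dz\,dy=2L^d\sum_{\xi\in\ep\Z^d}\lambda_p(\xi)|\hat\phi(\xi)|^2 .
\end{align*}

\begin{lemma}\label{lem:compare}
If the cloud is regular and $|p|\le A$, then $|\cH_p(w)-\tilde\cH_p(\tilde w)|\le C_0h\,\tilde\cH_0(\tilde w)$ for all $w$, where $C_0=C_0(d,A)$.
\end{lemma}

\begin{proof}
Each piece has volume $(1+O(h))/k$ and lies within distance $\sqrt d\,h$ of its node. So $\cH_p(w)$ is the integral of $(\tilde w(y+z)-\tilde w(y))^2$ against a kernel that differs from $\cos(p\cdot z)\mathbf 1\{|z|<1\}$ by at most
\[
C_0h\,\mathbf 1\{|z|\le2\}+C_0\mathbf 1\bigl\{\bigl||z|-1\bigr|\le2\sqrt d\,h\bigr\}.
\]
This bound does not depend on $y$, and its integral in $z$ is at most $C_0h$. For $|z|\le2$ we have $1-\cos(\xi\cdot z)\le C_0\lambda_0(\xi)$. By Parseval's identity, $\int_\Lambda(\tilde w(y+z)-\tilde w(y))^2dy\le C_0\tilde\cH_0(\tilde w)$, and the lemma follows.
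\end{proof}

Until the end of the proof of part (a) of the theorem, $\alpha<\alpha_d$ is fixed, $k$ is larger than a suitable constant, and $p$ is \emph{any} vector of $\R^d$ with $|p|\le\alpha$. If $h_0$ is small, Proposition \ref{prop:symbol} and Lemma \ref{lem:compare} (applied to $p$ and to $0$) show that every regular cloud satisfies
\begin{equation}\label{eq:coercive}
\cH_p(w)\ge\tfrac12c_0\,\cD(w).
\end{equation}

The next lemma reduces bounds on edges to bounds on cell averages. For an ordered pair $e=(Q,Q')$ of adjacent cells, put $X_e(w)=\bar w_{Q'}-\bar w_Q$. Put also $\cL w(i)=k^{-1}\sum_{j\sim i}\cos(p\cdot y_{ij})D_{ij}w$.

\begin{lemma}\label{lem:local}
If $h_0$ is small, there is $C_1$ such that the following holds for every regular cloud. For all $i$, $k^{-1}\sum_{j\sim i}\cos(p\cdot y_{ij})\ge|B|/4$. For all $w_1,\dots,w_n$ in a normed space,
\[
\max_{i\sim j}\|D_{ij}w\|\le C_1\Bigl(\max_e\|X_e(w)\|+\max_i\|\cL w(i)\|\Bigr).
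\]
\end{lemma}

\begin{proof}
Let $m=\max_e\|X_e(w)\|$, and let $w_i^\circ=w_i-\bar w_Q$ for $i\in Q$. For $i\sim j$ we have $\|D_{ij}w-D_{ij}w^\circ\|\le Cm$, and so $\|\cL w^\circ(i)\|\le\|\cL w(i)\|+Cm$. Write
\[
\cL w^\circ(i)=\frac1k\sum_j\cos(p\cdot y_{ij})w_j^\circ-w_i^\circ\,\frac1k\sum_j\cos(p\cdot y_{ij}),
\]
where $j$ runs over the nodes in $y_i+B$, including $i$. The cells that meet the boundary of this ball contain at most $C_0hk$ nodes. In each of the other cells, the cosine varies by at most $C_0h$ and $w^\circ$ has sum zero. Hence the first term has norm at most $C_0h\max_j\|w^\circ_j\|$, while
\[
\frac1k\sum_j\cos(p\cdot y_{ij})\ge|B|f(|p|)-C_0h\ge\frac{|B|}3-C_0h .
\]
For small $h_0$ this proves the first claim. It also gives $\max_i\|w_i^\circ\|\le C\max_i\|\cL w^\circ(i)\|$, which proves the second.
\end{proof}

Fix $h_0$ so that \eqref{eq:coercive} and Lemma \ref{lem:local} hold and $2\sqrt d\,h_0\alpha\le1$. Let $C_2k$ bound the degrees in regular clouds, and set
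\[
\delta=\min\Bigl\{1,\ \frac{c_0}4,\ \frac1{2C_1C_2},\ \frac{|B|}{8C_2}\Bigr\}.
\]
We replace $\sin(p\cdot y_{ij}+t)$ by
\[
\Phi_{ij}(t)=\sin(p\cdot y_{ij})+\int_0^t\cos\bigl(p\cdot y_{ij}+[s]_\delta\bigr)ds,
\]
which agrees with it for $|t|\le\delta$. We have $\Phi_{ji}(-t)=-\Phi_{ij}(t)$ and $|\Phi_{ij}(t)|\le1+|t|$. Moreover, $\Phi'_{ij}$ is $1$-Lipschitz and
\begin{equation}\label{eq:slope}
|\Phi_{ij}'(t)-\cos(p\cdot y_{ij})|\le\delta\qquad\text{for all }t .
\end{equation}
The functions $\Phi_{ij}$ need not be increasing. Still, for a regular cloud and arbitrary numbers $t_{ij}$, \eqref{eq:coercive} and \eqref{eq:slope} give
\begin{equation}\label{eq:monotone}
\frac1{k^2}\sum_{(i,j)}\Phi'_{ij}(t_{ij})(D_{ij}w)^2\ge\frac{c_0}4\cD(w).
\end{equation}
Therefore the system
\begin{equation}\label{eq:trunc}
\sum_{j\sim i}\Phi_{ij}(D_{ij}v)=0\qquad\text{for all }i
\end{equation}
is the critical point equation of a function that is strongly convex modulo constants. It has a unique solution $v$ with $\sum_iv_i=0$, which is continuous in $p$ by the implicit function theorem. We abbreviate $X_e=X_e(v)$.

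Let $r_i=k^{-1}\sum_{j\sim i}\sin(p\cdot y_{ij})$, so that $|r_i|\le C_2$. By \eqref{eq:slope}, $|\cL v(i)|\le|r_i|+C_2\delta\|Dv\|_\infty$. Lemma \ref{lem:local} then gives
\begin{equation}\label{eq:edges}
\|Dv\|_\infty\le2C_1\Bigl(\max_e|X_e|+\max_i|r_i|\Bigr).
\end{equation}
The main estimate is the following.

\begin{proposition}\label{prop:main}
There are $K,C$ such that, if $k\ge K\log n$ and $|p|\le\alpha$, then with probability at least $1-n^{-5}$ the cloud is regular and $\max_e|X_e|\le C\sqrt{\log n/k}$.
\end{proposition}

To prove it we measure the effect of moving one node. Let $\omega^{\ell,y}$ be the cloud obtained from $\omega$ by moving node $\ell$ to $y\in\Lambda$. For a function $F$ of the cloud and a function $\phi$ of $(\ell,y)$, put
\[
\Delta F(\ell,y)=F(\omega^{\ell,y})-F(\omega),\qquad\|\phi\|_*^2=\sum_{\ell=1}^n\frac1{L^d}\int_\Lambda\phi(\ell,y)^2\,dy .
\]
We use the following inequality of Boucheron, Lugosi and Massart \cite[Corollary 3]{BLM}. If $F$ is bounded and $\|\Delta F\|_*^2\le b$ for every $\omega$, then
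\begin{equation}\label{eq:blm}
\P(|F-\E F|>t)\le2e^{-t^2/(4b)},\qquad t>0 .
\end{equation}

Let $Z_Q=3(N_Q-kh^d)/(kh^{d+1})$, so that $\omega$ is regular exactly when all $|Z_Q|\le3$. Let $\cF$ be the family of all the functions $X_e$, $Z_Q$ and $-Z_Q$. It is closed under change of sign, and $|\cF|\le CL^d\le n$. Put $M=\max_{F\in\cF}F$ for regular clouds and $M=\infty$ for the others.

\begin{lemma}\label{lem:sens}
If $M(\omega)\le2$, then every $\omega^{\ell,y}$ is regular, and every $F\in\cF$ satisfies
\[
\sup_{\ell,y}|\Delta F|\le\frac Ck,\qquad\|\Delta F\|_*\le\frac C{\sqrt k}.
\]
\end{lemma}

\begin{proof}
Since $\omega$ is regular and $n=kL^d$, for each $z\in\Lambda$ we have
\begin{equation}\label{eq:count}
\bigl\|\mathbf 1\{\dist(y_\ell,z)\le3\text{ or }\dist(y,z)\le3\}\bigr\|_*^2\le Ck .
\end{equation}
Now $|\Delta Z_Q|\le C/k$, and $\Delta Z_Q=0$ unless $y_\ell$ or $y$ is in $Q$. This proves the claims for $Z_Q$ and the regularity of $\omega^{\ell,y}$. It remains to treat $X_e$.

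\emph{Step 1: the equation for the difference.} Let $v'$ solve \eqref{eq:trunc} for $\omega'=\omega^{\ell,y}$, and let $\Theta=1+\|Dv'\|_\infty$, computed in the graph of $\omega'$. Unless otherwise stated, the rest of the notation refers to $\omega$. Put $\hat v_i=v'_i$ for $i\ne\ell$, and let $\hat v_\ell$ be the zero of
\[
t\longmapsto\frac1k\sum_{j\sim\ell}\Phi_{\ell j}(v'_j-t).
\]
By Lemma \ref{lem:local} and \eqref{eq:slope}, this function has derivative at most $-|B|/8$. The values $v_j'$, $j\sim\ell$, differ by at most $C\Theta$ because $\omega'$ is regular. So the zero exists and is within $C\Theta$ of all of them. We get
\begin{equation}\label{eq:source}
\sum_{j\sim i}\bigl(\Phi_{ij}(D_{ij}\hat v)-\Phi_{ij}(D_{ij}v)\bigr)=s_i+s_i'\qquad\text{for all }i .
\end{equation}
Here $s_i=\Phi_{i\ell}(D_{i\ell}\hat v)\mathbf 1\{i\sim\ell\}$ is computed in $\omega$, and $s'_i=-\Phi_{i\ell}(D_{i\ell}v')\mathbf 1\{i\sim\ell\}$ is computed in $\omega'$. Both vectors vanish at $\ell$ and are bounded by $C\Theta$. Each has sum zero, by the equations satisfied by $\hat v$ and $v'$ at node $\ell$.

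Let $\cD_z(\phi)$ be the part of $\cD(\phi)$ that comes from the pairs $(i,j)$ with $\dist(y_i,z)\le3$. In $\sum_is_i\phi_i$ we may subtract from $\phi$ its average over the cell of $y_\ell$. Then \eqref{eq:jensen} gives $|\sum_is_i\phi_i|\le C\Theta k\,\cD_{y_\ell}(\phi)^{1/2}$. The same holds for $s'$, with $y$ in place of $y_\ell$. Summing \eqref{eq:source} by parts, we find for every $\phi\in\R^n$
\begin{equation}\label{eq:weak}
\Bigl|\frac1{k^2}\sum_{(i,j)}\bigl(\Phi_{ij}(D_{ij}\hat v)-\Phi_{ij}(D_{ij}v)\bigr)D_{ij}\phi\Bigr|\le\frac{C\Theta}k\bigl(\cD_{y_\ell}(\phi)+\cD_y(\phi)\bigr)^{1/2}.
\end{equation}

\emph{Step 2: the uniform bound.} Let $w=\hat v-v$. Taking $\phi=w$ and using \eqref{eq:monotone} gives $\cD(w)^{1/2}\le C\Theta/k$. So $|X_e(w)|\le C\Theta/k$ by \eqref{eq:jensen}. The cell averages of $v'$ in $\omega'$ and of $\hat v$ in $\omega$ differ only through node $\ell$. Hence, for $e=(Q,Q')$,
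\begin{equation}\label{eq:averages}
|\Delta X_e-X_e(w)|\le\frac{C\Theta}k\,\mathbf 1\{y_\ell\text{ or }y\text{ is in }Q\cup Q'\}.
\end{equation}
Thus $|\Delta X_e|\le C\Theta/k$. Now \eqref{eq:edges} for $\omega'$ gives $\Theta\le C+C\Theta/k$, and so $\Theta\le C$. This proves the first bound, and also $\cD(w)\le C/k^2$.

\emph{Step 3: the bound in $\|\cdot\|_*$.} We regard each $w_i$ as a bounded function of $(\ell,y)$ and put $S=\max_{i\sim j}\|D_{ij}w\|_*<\infty$. Fix $e$. By \eqref{eq:monotone} and \eqref{eq:jensen}, there is $\zeta\in\R^n$ with $\cD(\zeta)\le C$ such that
\[
\frac1{k^2}\sum_{(i,j)}\Phi'_{ij}(D_{ij}v)\,D_{ij}\zeta\,D_{ij}\phi=X_e(\phi)\qquad\text{for all }\phi\in\R^n .
\]
It does not depend on $(\ell,y)$. Use \eqref{eq:weak} with $\phi=\zeta$, and expand $\Phi_{ij}$ to first order at $D_{ij}v$. This gives
\[
|X_e(w)|\le\frac Ck\bigl(\cD_{y_\ell}(\zeta)+\cD_y(\zeta)\bigr)^{1/2}+\frac1{k^2}\sum_{(i,j)}(D_{ij}w)^2|D_{ij}\zeta| .
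\]
By \eqref{eq:count}, the norm $\|\cdot\|_*$ of the first term is at most $C/\sqrt k$. By the Cauchy--Schwarz inequality, the square of the second term is at most
\[
\cD(w)\cdot\frac1{k^2}\sum_{(i,j)}(D_{ij}w)^2(D_{ij}\zeta)^2 .
\]
Since $\cD(w)\le C/k^2$, the norm of the second term is at most $CS/k$. Hence
\[
\|X_e(w)\|_*\le\frac C{\sqrt k}+\frac{CS}k\qquad\text{for all }e .
\]
On the other hand, \eqref{eq:source}, \eqref{eq:slope} and \eqref{eq:count} give
\[
\|\cL w(i)\|_*\le\frac1k\|s_i+s'_i\|_*+C_2\delta S\le\frac C{\sqrt k}+\frac S{2C_1}.
\]
Lemma \ref{lem:local}, applied with the norm $\|\cdot\|_*$, now yields $S\le C/\sqrt k+(C/k+1/2)S$. So $S\le C/\sqrt k$ and $\|X_e(w)\|_*\le C/\sqrt k$. We conclude by \eqref{eq:averages} and \eqref{eq:count}.
\end{proof}

The lemma assumes a bound on the very quantities that we want to estimate. We remove this circularity with a cutoff and a continuity argument in $p$.

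\begin{proof}[Proof of Proposition \ref{prop:main}]
For regular clouds, let $\tilde M=k^{-1}\log\sum_{F\in\cF}e^{kF}$. If $K\ge4$, then $M\le\tilde M\le M+1/4$. Define $\chi=\min\{1,(2-2\tilde M)_+\}$ for regular clouds, and set $\chi=0$ and $\chi X_e=0$ for the others. Then $\chi=1$ if $M\le1/4$, and $\chi=0$ if $M\ge1$. We claim that, for every $\omega$,
\begin{equation}\label{eq:cutoff}
\|\Delta\chi\|_*+\|\Delta(\chi X_e)\|_*\le C/\sqrt k .
\end{equation}

Suppose that $M(\omega)\le2$, and let $\pi_F$ be the probability weights proportional to $e^{kF(\omega)}$. Since $|k\Delta F|\le C$,
\[
|\Delta\tilde M|=\frac1k\Bigl|\log\sum_F\pi_Fe^{k\Delta F}\Bigr|\le C\sum_F\pi_F|\Delta F| .
\]
Also $|\Delta\chi|\le2|\Delta\tilde M|$ and $|\Delta(\chi X_e)|\le|\Delta X_e|+2|\Delta\chi|$. So \eqref{eq:cutoff} follows from Lemma \ref{lem:sens}. Suppose instead that $M(\omega)>2$. Then $M(\omega^{\ell,y})>1$ for all $(\ell,y)$, since otherwise Lemma \ref{lem:sens} at $\omega^{\ell,y}$ would give $M(\omega)\le1+C/k$. In this case the left side of \eqref{eq:cutoff} is zero.

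Translating the cloud by one cell preserves its law and the value of $\chi$, and it shifts the variables $X_e$. So $\E(\chi X_e)$ depends only on the direction of $e$. The sum of the $X_e$ along a closed row of cells is zero, and hence $\E(\chi X_e)=0$.

Let $\tau=C_3\sqrt{\log n/k}$. Choose first $C_3$ and then $K$ large enough. By \eqref{eq:blm}, \eqref{eq:cutoff} and Chernoff's bound, we then have $\tau\le1/16$, and the event
\[
\Omega_p=\Bigl\{|\chi-\E\chi|\le\tau,\quad\max_e|\chi X_e|\le\tau,\quad\max_Q|Z_Q|\le\tfrac14\Bigr\}
\]
has probability at least $1-n^{-5}$ for each $|p|\le\alpha$.

Suppose that $\E\chi\ge1/2$. In $\Omega_p$ we then have $\chi\ge1/4$, so $\max_e|X_e|\le4\tau\le1/4$, and therefore $\chi=1$. In particular $\E\chi\ge3/4$. Thus the function $p\mapsto\E\chi$ takes no value in $[1/2,3/4)$. It is continuous in the ball $|p|\le\alpha$ by dominated convergence. At $p=0$ we have $v=0$, so $\chi=1$ in $\Omega_0$ and $\E\chi\ge3/4$. It follows that $\E\chi\ge3/4$ in the whole ball. Hence $\chi=1$ and $\max_e|X_e|\le\tau$ in $\Omega_p$.
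\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Recall that $k=n\ep^d/(2\pi)^d$.

(a) Given $y_i$, the variable $kr_i$ is a sum of independent centered terms that are bounded by one and have total variance at most $|B|k$. By Bernstein's inequality, $\max_i|r_i|\le C\sqrt{\log n/k}$ with probability at least $1-n^{-5}$. There are at most $CL^d\le n$ vectors $p=\ep q$ with $|p|\le\alpha$. By Proposition \ref{prop:main} and \eqref{eq:edges}, with probability at least $1-n^{-2}$ the cloud is regular and, for all of them,
\[
\|Dv\|_\infty\le C\sqrt{\log n/k}\le\delta,
\]
provided that $K$ is large. For vectors with $\|Dv\|_\infty\le\delta$, the systems \eqref{eq:trunc} and \eqref{eq:equil} coincide. So $u_i=q\cdot x_i+v_i$ is an equilibrium, and it is the only $(q,\delta)$-twisted one. It is linearly stable by \eqref{eq:monotone}. Its index is $q$ by \eqref{eq:index} with $\rho=\sqrt d\,h\ep$.

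(b) By Proposition \ref{prop:symbol}(b) and compactness, there are $c_1>0$ and a finite set of frequencies such that, for each $p$ with $\alpha\le|p|\le A$, one of them has $\lambda_p\le-2c_1$. So if $\ep$ is small, each such $p$ has a nonzero $\xi\in\ep\Z^d$ with $|\xi|\le C_0$ and $\lambda_p(\xi)\le-c_1$. Take $w_i=\cos(\xi\cdot y_i)$. In a regular cloud, $\tilde w$ is uniformly within $C_0h$ of $\cos(\xi\cdot y)$. Lemma \ref{lem:compare} gives $\cH_p(w)\le(-c_1+C_0h)L^d$ and $\cD(w)\le C_0L^d$. Hence the Hessian at any $(q,\delta)$-twisted state, evaluated at $w$, is at most
\[
\frac{k^2}2\bigl(\cH_p(w)+\delta\,\cD(w)\bigr)\le\frac{k^2L^d}2\,(-c_1+C_0h+C_0\delta).
\]
This is negative if $h_0$ and $\delta$ are small. By \eqref{eq:chernoff}, the cloud is regular with probability at least $1-n^{-2}$ if $K$ is large.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Bounds for the index of a local minimum}
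Theorem \ref{thm:two}(b) concerns only states that are close to a linear profile. In the circle, the order $1/\ep_n$ cannot be exceeded by a local minimum of any shape.

\begin{proposition}
Let $d=1$, $\ep_n\to0$, $n\ep_n/\log n\to\infty$ and $\eta>0$. W.h.p., every local minimum of $E_n$ has a well defined index $q$, and $\ep_n|q|\le4+\eta$.
\end{proposition}

\begin{proof}
By \eqref{eq:chernoff}, w.h.p.\ every arc of $\Lambda$ of length $t\le1$ contains $k(t+o(1))$ nodes, uniformly. Let $u$ be a local minimum, $z_j=e^{\mathrm iu_j}$ and $H_j=z_j+\sum_{l\sim j}z_l$. The equilibrium equation says that $H_j=R_jz_j$ with $R_j$ real. The diagonal entries of the Hessian are $R_j-1$, so $R_j\ge1$. For $w$ supported in a clique $S$, the Hessian form is
\[
\sum_{j\in S}R_jw_j^2-\Bigl|\sum_{j\in S}w_jz_j\Bigr|^2\ge0 .
\]
The choice $w_j=\cos u_j/R_j$ gives $\sum_S\cos^2u_j/R_j\le1$, and the same holds for the sine. So
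\begin{equation}\label{eq:clique}
\sum_{j\in S}\frac1{R_j}\le2\qquad\text{for every clique }S .
\end{equation}
Moreover, nodes at distance $t\le1$ satisfy $|H_i-H_j|\le k(2t+o(1))$.

Fix $N$ with $\sum_{l=1}^N1/(2l+1)>2$, and suppose that $R_i\le k/N$ for some $i$. In the $l$-th arc of length $1/N$ after $y_i$ we then have $R_j\le k(2l+1+o(1))/N$. The first $N$ of these arcs form a clique that violates \eqref{eq:clique}. Hence $R_i>k/N$ for all $i$.

Divide $\Lambda$ into equal arcs whose length $t$ is small but bounded away from zero. For large $n$, nodes at distance at most $t+o(1)$ have $R_j=(1+O(t))R_i$, and the angle between $z_i$ and $z_j$ is at most $(2+O(t))kt/R_i=O(t)$. So the index is defined, and the phase changes along each arc $I$ by at most $(2+O(t))\sum_{j\in I}1/R_j$. Since the nodes are covered by $\lceil L\rceil$ cliques, \eqref{eq:clique} gives $2\pi|q|\le(4+O(t))\lceil L\rceil$. It remains to take $t$ small and to recall that $L=2\pi/\ep_n$.
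\end{proof}

In this regime, the largest index of a local minimum therefore lies between $(\alpha_1-o(1))/\ep_n$ and $(4+o(1))/\ep_n$. We do not know whether the lower bound is the true value.

\subsection{The number of local minima}
States with different indices are distinct. So Theorem \ref{thm:two} provides w.h.p.\ at least $(|B|\alpha_d^d-o(1))\ep_n^{-d}$ local minima when $\ep_n\to0$ and $n\ep_n^d/\log n\to\infty$. When $n\ep_n^d$ is a large constant times $\log n$, it provides at least $cn/\log n$ of them. Closer to the connectivity threshold we only have Theorem \ref{thm:one}, and the exact range of indices remains open there.

\subsection{Other graph models}
We have treated only unweighted graphs in the flat torus. The proof of Theorem \ref{thm:one} rests on an isoperimetric inequality and on the fact that $q\cdot x$ is almost harmonic in the graph. We expect it to adapt to the radial weights of \cite{CGHV}, and to closed manifolds with circle-valued harmonic maps in place of $q\cdot x$. The proof of Theorem \ref{thm:two} also uses translation invariance, to obtain $\E(\chi X_e)=0$, and this step would need a substitute in a curved space.

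\end{document}
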